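\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Higher homotopy groups of graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we locate the first nonzero higher homotopy group of the complement of an arbitrary graphic hyperplane arrangement. If the shortest chordless cycles of length at least four in the graph have length $c$, then this group occurs in degree $c-2$, and these cycles index a minimal generating set for it as a module over the fundamental group. We first prove a connectivity theorem for fiber products of submersions, which we then apply to universal covers, removing one vertex at a time. As applications, we compute the integral homology of every graphic arrangement group through degree $c-1$, and we show that the group is of type $F_{c-1}$. For the cone over any non-chordal graph, the group is not of type $FP_c$.
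\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we study the following problem for hyperplane arrangements defined by graphs: if the complement is not aspherical, in which degree does asphericity first fail, and what generates the homotopy group in that degree? For background on this problem for general arrangements, see \cite{Ha75, Ra97, FR00, PS02}. We solve it for all graphs.

\subsection{Graphic arrangements}
Let $\Gamma$ be a finite simple graph with vertex set $V$. The complement of the associated \emph{graphic arrangement} is
\[
U_\Gamma=\{z\in\C^V \mid z_x\ne z_y \text{ whenever $x$ and $y$ are adjacent}\},
\]
and $P_\Gamma=\pi_1(U_\Gamma)$ is the \emph{graphic arrangement group}. For a complete graph, $U_\Gamma$ is the configuration space $\Conf_V$ of the plane, and $P_\Gamma$ is a pure braid group.

A \emph{hole} in $\Gamma$ is an induced cycle of length at least four, and $\Gamma$ is \emph{chordal} if it has no holes. The space $U_\Gamma$ is aspherical exactly when $\Gamma$ is chordal; see \cite[Proposition 6.9]{KS26}.

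\subsection{The first higher homotopy group}
Each hole of length $c$ determines a class in $\pi_{c-2}(U_\Gamma)$, as we recall in Subsection \ref{subsec:holes}. Our main result says that the shortest holes account for the whole of the first higher homotopy group.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a graph which is not chordal. Let $c$ be the length of a shortest hole, and let $h$ be the number of holes of length $c$. Then:
\begin{enumerate}
\item $\pi_j(U_\Gamma)=0$ for $2\le j\le c-3$.
\item The $\Z P_\Gamma$-module $\pi_{c-2}(U_\Gamma)$ is generated by the classes of the $h$ shortest holes.
\item These classes form a basis for the coinvariants of $\pi_{c-2}(U_\Gamma)$. In particular, this module is nonzero, and $h$ is its minimal number of generators.
\end{enumerate}
\end{thm}

When $\Gamma$ is a cycle, this is a theorem of Hattori \cite{Ha75}. The closest earlier result is due to Papadima and Suciu \cite{PS02}. They determined the first higher homotopy group for the hypersolvable arrangements of Jambu and Papadima \cite{JP98}, a class which includes the arrangements of triangle-free graphs; see also \cite{DP03}. Their method compares the complement with that of an aspherical arrangement having the same fundamental group. For general graphs no such arrangement exists, since $P_\Gamma$ need not have a finite classifying space. To our knowledge, neither (1) nor (2) was known for arbitrary graphs.

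The reader may compare part (1) with the theorem of Eisenbud, Green, Hulek, and Popescu \cite{EGHP}, in which the length of a shortest hole governs the linear syzygies of a quadratic monomial ideal.

\subsection{Homology and finiteness properties}
Write the chromatic polynomial of $\Gamma$ as $\sum_j(-1)^jw_j\,t^{|V|-j}$.

\begin{cor}
\label{cor:homology}
With $c$ and $h$ as above,
\[
H_j(P_\Gamma,\Z)\cong\Z^{w_j}\ \text{ for } j\le c-2,
\qquad
H_{c-1}(P_\Gamma,\Z)\cong\Z^{w_{c-1}+h}.
\]
\end{cor}

\begin{thm}
\label{thm:finite}
The group $P_\Gamma$ is of type $F_{c-1}$. If some vertex is adjacent to all the vertices of a hole of length $c$, then $P_\Gamma$ is not of type $FP_c$. This is the case, for instance, when $\Gamma$ is the cone over a non-chordal graph.
\end{thm}

Cohen and Falk \cite{CF21} studied the finiteness properties of $P_\Gamma$ for $K_4$-free graphs, by embedding the group in a product of free groups. Koberda and Suciu \cite{KS26} embedded every $P_\Gamma$ in a product of pure braid groups, and observed that the cone over a square gives a group which is not of type $FP_4$. The new content of Theorem \ref{thm:finite} is its first assertion, which holds for every graph.

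We remark that we do not determine the relations in $\pi_{c-2}(U_\Gamma)$. Nor do we determine the exact finiteness length of $P_\Gamma$ when no shortest hole has a common neighbor.

\subsection{Fiber products of universal covers}
The proof is an induction on the number of vertices. We remove a vertex $v$ and join all its neighbors to one another, as in the classical elimination procedure for graphs \cite{RTL76}. This shortens holes by at most one.

By a theorem from \cite{KS26}, the universal cover of $U_\Gamma$ is a fiber product of two smaller universal covers, one containing $v$ and one omitting it. The two projections are not fibrations. Nevertheless, the homology of their fibers can be controlled, and the factor containing $v$ restores the degree lost in the elimination. Section \ref{sec:product} provides the general statement behind this argument.

\section{Graphic arrangement groups}
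\label{sec:groups}

In this section, we collect the facts about fundamental groups that we will need. For $A\subset V$, we write $U_A$ and $P_A$ for the space and the group attached to the induced subgraph on $A$. Homology has integer coefficients.

\subsection{Projections and their fibers}
Let $L\subset V$. The projection $U_\Gamma\to U_L$ has a section, which sends $b$ to the configuration whose remaining points are at $r+1,r+2,\dots$, where $r=\max_a|b_a|$. Thus $P_L$ is a retract of $P_\Gamma$. We denote the fiber over $b$ by $\Phi_b$. We call $b$ \emph{generic} if it lies in $\Conf_L$, that is, if all its coordinates are distinct.

\begin{lem}
\label{lem:clique}
If $L$ is a clique, then $U_\Gamma\to\Conf_L$ is a fiber bundle. Moreover, $\pi_1(\Phi_b)\to P_\Gamma$ is injective, and $\pi_j(\Phi_b)\cong\pi_j(U_\Gamma)$ for $j\ge2$.
\end{lem}

\begin{proof}
A small motion of $b$ extends to a homeomorphism of the plane which depends continuously on the motion. Applying this homeomorphism to all coordinates trivializes the projection. The other claims follow because $\Conf_L$ is aspherical \cite{FN62}.
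\end{proof}

\begin{lem}
\label{lem:exact}
For any $L\subset V$ and any generic $b$, the sequence
\[
\pi_1(\Phi_b)\longrightarrow P_\Gamma\longrightarrow P_L\longrightarrow1
\]
is exact.
\end{lem}

\begin{proof}
Let $\Gamma^+$ be obtained from $\Gamma$ by completing $L$ to a clique. By Lemma \ref{lem:clique}, the corresponding sequence for $\Gamma^+$ is exact, with the same fiber. The maps $P_{\Gamma^+}\to P_\Gamma$ and $\pi_1(\Conf_L)\to P_L$ are onto, and their kernels are normally generated by meridians of the hyperplanes of the added edges. Such meridians project to meridians, so the first kernel maps onto the second. A diagram chase completes the proof.
\end{proof}

\subsection{Separations}
The next result is due to Koberda and Suciu \cite[Theorem 1.1 and Corollary 6.4]{KS26}. We include a proof to keep the paper self-contained.

\begin{thm}[\cite{KS26}]
\label{thm:ks}
\begin{enumerate}
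\item Suppose that $V=V_1\cup V_2$ and $L=V_1\cap V_2$, and that no edge joins $V_1\setminus L$ to $V_2\setminus L$. Then $P_\Gamma\cong P_{V_1}\times_{P_L}P_{V_2}$.
\item An element of $P_\Gamma$ which is trivial in $P_S$ for every clique $S$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
A generic fiber of $U_\Gamma\to U_L$ is the product $\Phi^1\times\Phi^2$ of the fibers of the maps $U_{V_i}\to U_L$. Let $N$ and $N_i$ be the kernels of $P_\Gamma\to P_L$ and $P_{V_i}\to P_L$. By Lemma \ref{lem:exact}, the group $\pi_1(\Phi^1)\times\pi_1(\Phi^2)$ surjects onto both $N$ and $N_1\times N_2$.

Choose the base point of $\Phi^2$ far out on the positive real axis. Then a loop in $\Phi^1$ is freely homotopic in $U_\Gamma$ to its image under the section $U_{V_1}\to U_\Gamma$. Hence, if the loop is trivial in $N_1$, it is trivial in $N$. The same applies to $\Phi^2$. Thus $N\cong N_1\times N_2$, which proves (1).

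If $x$ and $y$ are distinct and nonadjacent, then (1) embeds $P_\Gamma$ in $P_{V\setminus x}\times P_{V\setminus y}$. Part (2) follows by induction.
\end{proof}

In the situation of (1), we have $U_\Gamma=U_{V_1}\times_{U_L}U_{V_2}$. The fiber product of the three universal covers is a covering of $U_\Gamma$, and by (1) the group $P_\Gamma$ acts simply transitively on its fiber. Therefore
\begin{equation}
\label{eq:product}
\wt U_\Gamma=\wt U_{V_1}\times_{\wt U_L}\wt U_{V_2}.
\end{equation}

\subsection{The class of a hole}
\label{subsec:holes}
Let $C$ be a hole of length $c$. Then $U_C$ is the product of $\C\times\C^*$ with the complement of $c-1$ hyperplanes in general position in $\C^{c-2}$. By \cite{Ha75}, the last factor is homotopy equivalent to the $(c-2)$-skeleton of the $(c-1)$-torus. Thus $\pi_j(U_C)=0$ for $2\le j\le c-3$, while $\pi_{c-2}(U_C)$ is a cyclic $\Z P_C$-module whose group of coinvariants is $\Z$.

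Choose an open disk $D\subset\C$, and pin the vertices outside $C$ at distinct points outside $\overline D$. We obtain a \emph{local map}
\[
i_C\colon U_C\simeq U_C\cap D^C\longrightarrow U_\Gamma .
\]
Any two local maps are freely homotopic, and the projection to $U_C$ is a left homotopy inverse to $i_C$. The \emph{class of $C$} is the image under $i_C$ of a generator of $\pi_{c-2}(U_C)$. Its Hurewicz image generates a submodule
\[
M_C\subset H_{c-2}(\wt U_\Gamma),
\]
which is independent of all choices. Since $i_C$ is injective on fundamental groups, $M_C$ is also the image of $H_{c-2}$ of the full preimage of $i_C(U_C\cap D^C)$ in $\wt U_\Gamma$.

\section{A connectivity theorem for fiber products}
\label{sec:product}

We now estimate the homology of a fiber product in terms of the homology of the fibers. We use the standard formalism of sheaves from \cite[Chapters II and III]{KaS90}, with derived tensor products and functorial cones. Dimension counts of this kind are familiar from proofs of Lefschetz theorems.

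\subsection{Fiberwise homology}
Let $B$ be a complex manifold of dimension $n$. For a holomorphic submersion $p\colon E\to B$ of relative dimension $d$, set
\[
\mathsf C(E)=Rp_!\,p^!\Z_B=Rp_!\,\Z_E[2d].
\]
This complex is covariant for maps over $B$. Base change, Poincar\'e duality, and the K\"unneth formula give
\begin{gather*}
\cH^{-q}(\mathsf C(E))_b=H_q(E_b),\qquad
H_c^{2n-j}(B;\mathsf C(E))=H_j(E),\\
\mathsf C(E\times_BE')=\mathsf C(E)\otimes\mathsf C(E').
\end{gather*}
None of these statements requires local triviality.

Suppose that $p$ is surjective, and let $\mathsf K(E)$ be the homotopy fiber of the map $\mathsf C(E)\to\mathsf C(B)=\Z_B$. Its stalks compute the reduced homology of the fibers. For two surjective submersions, we define
\[
T_j(E,E')=H_c^{2n-j}\bigl(B;\mathsf K(E)\otimes\mathsf K(E')\bigr).
\]
There is a natural map $\tau\colon T_j(E,E')\to H_j(E\times_BE')$. These constructions are also covariant for inclusions of open subsets of the base.

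If $E$ has a continuous section, then $\mathsf C(E)=\Z_B\oplus\mathsf K(E)$. So, if both $E$ and $E'$ have sections, then
\begin{equation}
\label{eq:split}
H_j(E\times_BE')=\operatorname{im}H_j(E)+\operatorname{im}H_j(E')+\operatorname{im}\tau,
\end{equation}
where the first two images are taken under the maps induced by the sections.

\subsection{The connectivity theorem}
Let $\Sigma\subset B$ be a closed hypersurface, possibly empty, and let $m\ge1$. We say that a pair $(E,E')$ of surjective submersions is \emph{$m$-admissible} if:
\begin{enumerate}
\item For $b\notin\Sigma$, the fiber $E_b$ is connected, and $\wt H_q(E'_b)=0$ for $q<m$.
\item For $b\in\Sigma$, we have $\wt H_q(E'_b)=0$ for $q<m-1$.
\end{enumerate}

\begin{thm}
\label{thm:connectivity}
If $(E,E')$ is $m$-admissible, then $T_j(E,E')=0$ for $j\le m$. Furthermore, there is a natural exact sequence
\begin{equation}
\label{eq:exact}
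H_c^{2n}(B\setminus\Sigma;\cF)\longrightarrow T_{m+1}(E,E')\longrightarrow H_c^{2n-2}(\Sigma;\cG)\longrightarrow0,
\end{equation}
where the sheaves $\cF$ and $\cG$ have stalks
\[
\cF_b=H_1(E_b)\otimes H_m(E'_b),\qquad
\cG_b=\wt H_0(E_b)\otimes\wt H_{m-1}(E'_b).
\]
\end{thm}

\begin{proof}
Write $\cH^{-q}$ for the cohomology sheaves of $\mathsf K(E)\otimes\mathsf K(E')$. By the K\"unneth formula on stalks, $\cH^{-q}$ vanishes for $q<m-1$, and is supported on $\Sigma$ for $q\le m$. The same formula identifies $\cG=\cH^{-(m-1)}|_\Sigma$ and $\cF=\cH^{-(m+1)}|_{B\setminus\Sigma}$.

In the hypercohomology spectral sequence, $H_c^p(B;\cH^{-q})$ contributes to $T_j$ for $j=2n-p+q$. This group vanishes if $p>2n$. When $q\le m$ it also vanishes if $p>2n-2$, because $\Sigma$ has real dimension $2n-2$. So every nonzero term has $j\ge m+1$.

Only two terms with $j=m+1$ can be nonzero. The first is $H_c^{2n}(B;\cH^{-(m+1)})$, which equals $H_c^{2n}(B\setminus\Sigma;\cF)$ and supports no nonzero differential. The second is $H_c^{2n-2}(\Sigma;\cG)$, which neither supports nor receives a nonzero differential. This gives \eqref{eq:exact}.
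\end{proof}

\subsection{Discarding trivial families}
The following lemma will allow us to localize classes near holes.

\begin{lem}
\label{lem:excision}
Suppose that $B$ and $E$ are contractible. Let $E'=O\cup O'$ be an open cover such that $O$ and $O\cap O'$ are trivial bundles over $B$. Then $\tau(T_j(E,E'))$ lies in the image of $H_j(E\times_BO')$.
\end{lem}

\begin{proof}
For a submersion $F\to B$, put $\mathsf S(F)=R\Gamma_c(B;\mathsf K(E)\otimes\mathsf C(F))$. The map $E\to B$ is a homology equivalence, so $R\Gamma_c(B;\mathsf K(E))=0$. If $F$ is a trivial bundle, then $\mathsf C(F)$ is constant, and so $\mathsf S(F)=0$ by the projection formula. The Mayer--Vietoris triangle now shows that $\mathsf S(O')\to\mathsf S(E')$ is an isomorphism. The map $\tau$ factors through the cohomology of $\mathsf S(E')$, and the claim follows by naturality.
\end{proof}

\section{Eliminating a vertex}
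\label{sec:vertex}

Throughout this section, $c\ge4$ is an integer, $m=c-3$, and $\Gamma$ has no holes of length less than $c$. We fix a vertex $v$ which is not adjacent to all the others. Let $L$ be its set of neighbors, and let $W=V\setminus(L\cup v)$. Put
\[
B=\wt U_L,\qquad X=\wt U_{L\cup v},\qquad Y=\wt U_{L\cup W}.
\]
By \eqref{eq:product}, we have $\wt U_\Gamma=X\times_BY$. Both $X\to B$ and $Y\to B$ are submersions with continuous sections.

Let $\Sigma\subset B$ be the preimage of the non-generic points of $U_L$. Let $\Sigma^\circ\subset\Sigma$ be the set of points at which exactly one pair of coordinates coincides. We use the same letter for a point of $B$ and for its image in $U_L$. From now on, $\Phi_b\subset\C^W$ denotes the fiber of $U_{L\cup W}\to U_L$, so that $Y_b$ is a covering of $\Phi_b$.

\subsection{Bridges}
A \emph{bridge} is a path whose ends are distinct nonadjacent vertices of $L$ and whose interior lies in $W$.

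\begin{lem}
\label{lem:bridge}
Every bridge has at least $m$ interior vertices. A bridge with exactly $m$ interior vertices forms, together with $v$, a hole of length $c$.
\end{lem}

\begin{proof}
A bridge with no chords forms a hole together with $v$, and every bridge can be shortened to one with no chords.
\end{proof}

Let $\Gamma^+$ be the graph on $L\cup W$ obtained by deleting $v$ and completing $L$ to a clique.

\begin{lem}
\label{lem:generic}
The graph $\Gamma^+$ has no holes of length less than $c-1$. For $b\notin\Sigma$, the fibers $X_b$ and $Y_b$ are connected. If $c\ge5$, then $Y_b$ is the universal cover of $\Phi_b$.
\end{lem}

\begin{proof}
A hole of $\Gamma^+$ uses at most one edge inside $L$. If that edge is new, then rerouting it through $v$ gives a hole of $\Gamma$ which is longer by one. Otherwise it is already a hole of $\Gamma$. This proves the first claim, and the second follows from Lemma \ref{lem:exact}.

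Suppose that $c\ge5$, and that $\gamma\in\pi_1(\Phi_b)$ is trivial in $P_{L\cup W}$. By Lemma \ref{lem:clique}, we may view $\gamma$ as an element of $P_{\Gamma^+}$. Let $S$ be a clique of $\Gamma^+$. If $S\subset L$, then $\gamma$ projects to a constant loop in $\Conf_S$. If $S$ contains a vertex of $W$, then any two vertices of $S\cap L$ are adjacent in $\Gamma$, by Lemma \ref{lem:bridge}. In that case $S$ is a clique of $\Gamma$, and again $\gamma$ is trivial in $P_S$. Hence $\gamma=1$, by Theorem \ref{thm:ks}(2).
\end{proof}

\subsection{Generic slices}
The space $\Phi_b$ is the complement of an arrangement in $\C^W$. Its hyperplanes are $z_x=z_y$ and $z_x=b_a$, for the edges $xy$ and $xa$ with $x,y\in W$ and $a\in L$. We show that, in low codimension, this arrangement does not detect collisions among the points $b_a$.

Fix $b^0\in U_L$ and an integer $k\ge1$. Let $\Lambda\subset\C^W$ be a generic affine subspace of dimension $\min(k,|W|)$. Let $\Delta\subset\Lambda$ be a large open ball, and let $\Omega\subset U_L$ be a sufficiently small polydisk about $b^0$. Put $\Psi_b=\Phi_b\cap\Delta$, and let $\Psi\subset\Omega\times\Delta$ be the resulting family.

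\begin{lem}
\label{lem:slice}
\begin{enumerate}
\item The pair $(\Phi_b,\Psi_b)$ is $k$-connected for every $b\in\Omega$.
\item If $k=m-1$, then $\Psi\to\Omega$ is a trivial bundle.
\item Let $k=m$, and suppose that $b^0_a=b^0_{a'}$ is the only coincidence at $b^0$. For each hole $C$ of length $c$ through $a,v,a'$, let $p_C\in\Lambda$ be the point with $z_x=b^0_a$ for all $x\in C\cap W$. Let $O'$ be the part of $\Psi$ lying in small disjoint balls about the points $p_C$. Then, for $\Omega$ small enough, there is an open cover $\Psi=O\cup O'$ such that $O$ and $O\cap O'$ are trivial bundles over $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b$ near $b^0$, each flat of the arrangement at $b$ is a small translate of a flat at $b^0$. Hence $\Lambda$ remains in general position, also with respect to the flats at infinity. The Zariski--Lefschetz theorem \cite{HL73, GM88} shows that $(\Phi_b,\Phi_b\cap\Lambda)$ is $k$-connected. Since $\Delta$ is large, it meets every flat in $\Lambda$, and so $\Psi_b\to\Phi_b\cap\Lambda$ is a homotopy equivalence. This proves (1).

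Let $I$ be a set of edges meeting $W$, and let $H_I\subset\C^L\times\C^W$ be the linear subspace defined by their equations. Suppose that $H_I$ meets $\{b^0\}\times\C^W$. The projection $H_I\to\C^L$ is onto unless some component of $I$ contains two vertices of $L$. In the latter case, all vertices of $L$ in that component have the same coordinate at $b^0$, and so they are pairwise nonadjacent. Thus $I$ contains a bridge.

By Lemma \ref{lem:bridge}, the flat cut out by such a set $I$ in $\{b^0\}\times\C^W$ has codimension at least $m$. If equality holds, then this flat is $\{z_x=b^0_a \text{ for } x\in C\cap W\}$, for a hole $C$ of length $c$ through $v$ and the ends $a,a'$ of the bridge. So $\Lambda$ misses all these flats in case (2), and meets them only at the points $p_C$ in case (3). Every other subspace $H_I$ which meets $\{b^0\}\times\Lambda$ intersects $\C^L\times\Lambda$ in a subspace that maps onto $\C^L$.

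In case (3), let $O$ be the complement in $\Psi$ of the closed balls of half the radius about the points $p_C$. Consider the compact set $K=\overline\Delta$ in case (2). In case (3), let $K$ be either $\overline\Delta$ minus the open balls of half the radius, or the union of the closed shells between the two radii. Stratify $\Omega\times K$ by the subspaces $H_I$ and the boundary spheres. These spheres are transverse to all flats at $b^0$. Hence, for $\Omega$ small, the projection to $\Omega$ is proper and is a submersion on each stratum. Thom's first isotopy lemma \cite{GM88} now gives (2) and (3), as in Randell's theorem on lattice-isotopic arrangements \cite{Ra89}.
\end{proof}

\begin{prop}
\label{prop:admissible}
Suppose that $\pi_j(U_{\Gamma^+})=0$ for $2\le j\le c-4$. Then $(X,Y)$ is $m$-admissible.
\end{prop}

\begin{proof}
For $b\notin\Sigma$, the required properties follow from Lemmas \ref{lem:clique} and \ref{lem:generic}. For $b^0\in\Sigma$, there is nothing to prove if $m=1$. If $m\ge2$, apply Lemma \ref{lem:slice} with $k=m-1$. The preimage of $\Psi$ in $Y$ is a trivial bundle over a neighborhood of $b^0$ in $B$. Its fiber over $b$ has the same homology as $Y_b$ in degrees less than $m-1$. Comparing $b^0$ with a nearby generic point gives the claim.
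\end{proof}

\subsection{Local models for the eliminated vertex}
\label{subsec:local}
Let $b^0\in\Sigma^\circ$, with $b^0_a=b^0_{a'}$. Choose a small polydisk $\Omega$ about $b^0$ whose factors at $a$ and $a'$ are the same disk $D$, and whose other factors are disjoint from $D$ and from one another. We identify $\Omega$ with its lift to $B$ through $b^0$. The set
\[
\{(b,z_v)\in U_{L\cup v}\mid b\in\Omega,\ z_v\in D\}
\]
fibers over $D$, and is homotopy equivalent to a $2$-torus. Its fundamental group $J\cong\Z^2$ is generated by the meridians $x_a$ and $x_{a'}$ of the edges $va$ and $va'$. These are independent in $H_1(U_{L\cup v})$.

A \emph{local model} at $b^0$ is a component $E$ of the preimage of this set in $X$, lying over $\Omega$. Such an $E$ is contractible, and $E_b$ is connected for $b\in\Omega\setminus\Sigma$. We fix one polydisk $\Omega$ for each $b^0$; the next lemma holds however small these polydisks are.

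\begin{lem}
\label{lem:local}
\begin{enumerate}
\item For $b^0\in\Sigma^\circ$, the group $\wt H_0(X_{b^0})$ is generated by the images of the groups $\wt H_0(E_{b^0})$, where $E$ ranges over the local models at $b^0$.
\item For $b\notin\Sigma$, the group $H_1(X_b)$ is generated by the classes obtained by parallel transport in $B\setminus\Sigma$ from the groups $H_1(E_{b'})$, where $E$ ranges over all local models and $b'\notin\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\ker(P_{L\cup v}\to P_L)$, and let $H\subset A$ be the image of the fundamental group of the punctured plane over $b^0$. The fundamental group of a nearby generic fiber is generated by $x_a$, together with loops which persist over $b^0$. By Lemma \ref{lem:exact}, the group $A$ is thus generated by $H$ and $J$.

The components of $X_{b^0}$ are the cosets $gH$, and the local models at $b^0$ are the cosets $gJ$. The images in (1) contain all the differences $gjH-gH$ with $g\in A$ and $j\in J$. Since $A=\langle H,J\rangle$, these differences generate $\wt H_0(X_{b^0})$.

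For (2), let $F$ be the fundamental group of the plane punctured at the points of $b$, and let $R=\ker(F\to A)$. Then $H_1(X_b)=R/[R,R]$. Consider an embedded disk containing exactly two punctures, labeled by nonadjacent vertices, and take the commutator of standard generators for that punctured disk. Let $R_0$ be the normal subgroup of $F$ generated by all such commutators. By shrinking the disk, we transport each lift of such a commutator into a local model. In particular, $R_0\subset R$, and it suffices to prove that equality holds.

The following argument is a form of \cite[Lemma 4.1]{KS26}. Write $\pi_1(\Conf_{L\cup v})=F\rtimes Q$, where $Q=\pi_1(\Conf_L)$, and note that $R_0$ is $Q$-invariant. The kernel of $F\rtimes Q\to P_{L\cup v}$ is normally generated by the full twists in $Q$ on disks as above. In a suitable basis of $F$, such a twist conjugates the two generators of its disk by their product, and fixes the other generators. It therefore acts trivially on $F/R_0$. So the normal closure of these twists in $(F/R_0)\rtimes Q$ lies in $Q$, and meets $F/R_0$ trivially. Hence $R=R_0$.
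\end{proof}

\section{The first higher homotopy group}

We are now in a position to prove Theorem \ref{thm:main}. The induction runs through the following statement.

\subsection{Vanishing and generation}

\begin{thm}
\label{thm:induction}
Let $c\ge4$, and let $\Gamma$ be a graph with no holes of length less than $c$. Then $H_j(\wt U_\Gamma)=0$ for $0<j\le c-3$, and $H_{c-2}(\wt U_\Gamma)$ is the sum of the submodules $M_C$, where $C$ ranges over the holes of length $c$.
\end{thm}

\begin{proof}
We use induction on the number of vertices, for all $c$ at once. If $\Gamma$ is complete, then $U_\Gamma$ is aspherical. Otherwise, choose $v$ as in Section \ref{sec:vertex}, and keep the notation of that section. The graph $\Gamma^+$ and the induced graphs on $L\cup v$ and $L\cup W$ all have fewer vertices than $\Gamma$.

If $c\ge5$, the inductive hypothesis applies to $\Gamma^+$ with $c-1$ in place of $c$, by Lemma \ref{lem:generic}. If $c=4$, the hypothesis of Proposition \ref{prop:admissible} is vacuous. In either case, $(X,Y)$ is $m$-admissible, and Theorem \ref{thm:connectivity} gives $T_j(X,Y)=0$ for $j\le m$. By induction, $H_j(X)$ and $H_j(Y)$ vanish for $0<j\le m$. Formula \eqref{eq:split} now proves the first assertion.

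For the second assertion, note that $m+1=c-2$. The sections carry local maps to local maps, up to free homotopy. So, by induction, the first two summands in \eqref{eq:split} lie in $\sum_CM_C$. It remains to treat $\tau(T_{m+1}(X,Y))$.

For each $b^0\in\Sigma^\circ$, choose a slice $\Psi\to\Omega$ as in Lemma \ref{lem:slice}(3), with $\Omega$ of the form used in Subsection \ref{subsec:local}. Let $E'$ be the preimage of $\Psi$ in $Y$, over the lift of $\Omega$ through $b^0$. By Lemma \ref{lem:slice}(1), the map $H_q(E'_b)\to H_q(Y_b)$ is bijective for $q<m$ and surjective for $q=m$. Hence $(E,E')$ is $m$-admissible over $\Omega$, for every local model $E$ at $b^0$. We claim that
\begin{equation}
\label{eq:onto}
\bigoplus_{b^0,\,E}T_{m+1}(E,E')\longrightarrow T_{m+1}(X,Y)
\end{equation}
is onto. By the naturality of \eqref{eq:exact}, it suffices to check surjectivity on the two outer terms of that sequence.

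Consider first the term on the right. Since $\Sigma\setminus\Sigma^\circ$ has real dimension at most $2n-4$, where $n=|L|$, this term equals $H_c^{2n-2}(\Sigma^\circ;\cG)$. The functor $H_c^{2n-2}(\Sigma^\circ;-)$ is right exact and commutes with direct sums. By Lemma \ref{lem:local}(1), the direct sum of the corresponding sheaves for the pairs $(E,E')$, extended by zero, surjects onto $\cG|_{\Sigma^\circ}$. Surjectivity on this term follows.

Now consider the term on the left. Over $B\setminus\Sigma$, both $X$ and $Y$ are fiber bundles, by Lemma \ref{lem:clique}. Thus $\cF$ is a local system, and
\[
H_c^{2n}(B\setminus\Sigma;\cF)=H_0(B\setminus\Sigma;\cF).
\]
This group is generated by the classes of elements $x\otimes y\in H_1(X_b)\otimes H_m(Y_b)$, and these classes are unchanged by parallel transport. By Lemma \ref{lem:local}(2), we may assume that $x$ comes from a local model $E$, with $b$ in its polydisk. Then $y$ comes from $E'_b$. The resulting germ in the local sheaf extends over a small ball, and so defines a compactly supported class in degree $2n$ which maps to the class of $x\otimes y$. This proves that \eqref{eq:onto} is onto.

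Finally, we apply Lemma \ref{lem:excision} to the pair $(E,E')$, using the preimage of the cover from Lemma \ref{lem:slice}(3). A covering of a trivial bundle over $\Omega$ is again a trivial bundle. So the image of $T_{m+1}(E,E')$ in $H_{m+1}(\wt U_\Gamma)$ is generated by classes supported over the small balls about the points $p_C$, with $b\in\Omega$ and $z_v\in D$.

At the point $(b^0,p_C)$, the coordinates of $C\setminus v$ all equal $b^0_a$. Since $\Lambda$ is generic, the coordinates outside $C$ are distinct from $b^0_a$ and from one another. We may therefore choose the balls and $\Omega$ so small that each supporting set projects into a subset of $U_\Gamma$ of the form
\[
\bigl(U_C\cap (D')^C\bigr)\times\prod_{x\notin C}D_x ,
\]
where the disks $D'$ and $D_x$ have pairwise disjoint closures. This subset deformation retracts onto the image of a local map $i_C$. Hence the classes supported over it lie in $M_C$, and the proof is complete.
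\end{proof}

\subsection{Minimality of the generators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) follow from Theorem \ref{thm:induction} and the Hurewicz theorem.

Let $C$ and $C'$ be distinct holes of length $c$. The composite of $i_{C'}$ with the projection to $U_C$ factors, up to homotopy, through $U_{C\cap C'}$. A proper induced subgraph of a cycle is a forest, so this space is homotopy equivalent to a torus. Thus the class of $C'$ vanishes in $\pi_{c-2}(U_C)$. On the other hand, the class of $C$ projects to a generator.

Passing to coinvariants, the $h$ projections give a homomorphism
\[
\pi_{c-2}(U_\Gamma)_{P_\Gamma}\longrightarrow\Z^h
\]
which sends the classes of the shortest holes to a basis. These classes generate the source, by (2). Part (3) follows.
\end{proof}

\section{Homology and finiteness properties}

\subsection{Homology of the group}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
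The group $H_j(U_\Gamma)$ is free abelian of rank $w_j$, and the integral cohomology ring of $U_\Gamma$ is generated in degree one \cite{OT92}. Consequently, the map to a torus given by the defining linear forms is injective on homology. This map factors through $K(P_\Gamma,1)$, so $H_*(U_\Gamma)\to H_*(P_\Gamma)$ is injective; compare \cite{Ra97}.

By Theorem \ref{thm:main}(1), the map $H_j(U_\Gamma)\to H_j(P_\Gamma)$ is onto for $j\le c-2$. Moreover, the spectral sequence of the universal cover gives an exact sequence
\[
H_{c-1}(U_\Gamma)\to H_{c-1}(P_\Gamma)\to\pi_{c-2}(U_\Gamma)_{P_\Gamma}\to H_{c-2}(U_\Gamma)\to H_{c-2}(P_\Gamma).
\]
The first and last maps are injective, and the middle group is $\Z^h$. The result follows.
\end{proof}

\subsection{Wheels}
We need the following computation, which is essentially known; compare \cite{CF21} and \cite[Example 6.13]{KS26}.

\begin{example}
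\label{ex:wheel}
Let $\Gamma$ be the cone over a cycle of length $c\ge4$, with apex $0$ and rim vertices $i\in\Z/c$. Put $u_i=(z_{i+1}-z_0)/(z_i-z_0)$, where $z_0$ denotes the coordinate of the apex. Then $U_\Gamma\cong\C\times\C^*\times M$, where
\[
M=\{u\in(\C\setminus\{0,1\})^c\mid u_1\cdots u_c=1\}.
\]
The map $\pi_1(M)\to F_2^c$ is injective, by Theorem \ref{thm:ks}(2) applied to the $c$ triangles. Its image lies in the kernel $K$ of the homomorphism $F_2^c\to\Z$ which adds up the winding numbers about $0$.

The image contains a meridian about $1$ in each factor, and it projects onto each factor. It thus contains the kernel of $F_2^c\to\pi_1((\C^*)^c)$. Furthermore, $\pi_1(M)$ surjects onto the fundamental group of the subtorus $u_1\cdots u_c=1$. Hence the image is all of $K$, and $P_\Gamma\cong\Z\times K$. The group $K$ is a Stallings--Bieri group, and is not of type $FP_c$ \cite{Bi76, BB97}.
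\end{example}

\subsection{Finite skeleta}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The space $U_\Gamma$ has the homotopy type of a finite complex. By Theorem \ref{thm:main}, attaching $h$ cells of dimension $c-1$ kills its first higher homotopy group. The remaining higher homotopy groups can be killed by cells of dimension at least $c$. We obtain a $K(P_\Gamma,1)$ with finite $(c-1)$-skeleton.

If a vertex is adjacent to all the vertices of a hole of length $c$, then $P_\Gamma$ retracts onto the group $K$ of Example \ref{ex:wheel}. The property $FP_c$ passes to retracts, so $P_\Gamma$ is not of type $FP_c$.
\end{proof}

\end{document}
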